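# Kinetic Langevin Monte Carlo from a Cold Start: Mixing in $\sqrt\kappa\,d^{1/4}$ Steps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the cost of kinetic Langevin Monte Carlo started from an arbitrary point. The OBABO chain is run first without and then with its Metropolis filter, at one fixed step size. The target is strongly log-concave with condition number $\kappa$, and its Hessian is Lipschitz in the Frobenius norm with scale-free constant $\kappa_H$. From every point of energy $O(d)$, the chain reaches total variation accuracy $\varepsilon$ after $\widetilde O\big((\kappa^{1/2}+\kappa_H^{1/2})\,d^{1/4}\big)$ gradient evaluations, with polylogarithmic dependence on $1/\varepsilon$. This rate was previously known only from warm or typical starts. The main step is an entropy contraction for the unadjusted chain that holds far from equilibrium at the step size tuned for equilibrium.

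## 1. Introduction

Kinetic Langevin and Hamiltonian Monte Carlo (HMC) methods sample a density proportional to $e^{-U}$ on $\mathbb R^d$ by following Hamiltonian dynamics with the leapfrog integrator. A Metropolis filter removes the discretization bias. Two gains over diffusive samplers are expected. Momentum should reduce the dependence on the condition number $\kappa$ to $\kappa^{1/2}$, and second-order accuracy should permit steps of size $d^{-1/4}$ [4, 5]. Both heuristics describe a chain that is already near equilibrium. A user has no such initial state, which raises the question: *Does the cost $\kappa^{1/2}d^{1/4}$ remain valid when the chain starts from a single, atypical point?*

Bou-Rabee and Oberdörster [1] obtained cold-start bounds for adjusted kinetic Langevin and asked for the optimal dependence on $\kappa$. Bou-Rabee [2] reached $\kappa^{1/2}$ by using Neal's persistent uniform [6] in the filter. Oberdörster [3] then obtained both gains at once, but only from warm starts or from an implicitly defined set of typical points.

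To compare these results, let $U$ be $m$-strongly convex. Let $\kappa_H$ and $\kappa_H^{\rm op}$ be $m^{-3/2}$ times the Lipschitz constant of $\nabla^2U$ in the Frobenius and in the operator norm, so that $\kappa_H\le\sqrt d\,\kappa_H^{\rm op}$. Logarithms are omitted.

| | Start | Gradient evaluations |
|---|---|---|
| [1] | any point of energy $O(\kappa d)$ | $\kappa^{3/2}\big((\kappa d)^{1/2}+(\kappa_H^{\rm op})^{1/2}d^{3/4}\big)$ |
| [2] | Gaussian near the mode | $(\kappa d)^{1/2}+(\kappa_H^{\rm op})^{1/2}d^{3/4}$ |
| [3] | Gaussian near the mode | $(\kappa^{1/2}+\kappa_H^{1/2})\,d^{3/4}$ |
| [3] | warm or typical | $(\kappa^{1/2}+\kappa_H^{1/2})\,d^{1/4}$ |
| Theorem 2 | any point of energy $O(d)$ | $(\kappa^{1/2}+\kappa_H^{1/2})\,d^{1/4}$ |

Theorem 2 concerns the chain of [2, 3], with the filter switched off during the first half of the run. Such a change is unavoidable: with the filter always on, no tuning achieves $d^{1/4}$ from the mode (Remark 3). In terms of the operator norm, our bound is at most $\kappa^{1/2}d^{1/4}+(\kappa_H^{\rm op})^{1/2}d^{1/2}$, which improves both terms of [2] by a factor $d^{1/4}$.

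The difficulty is that, at step size $d^{-1/4}$, energy errors along a cold trajectory can be as large as a power of $d$. We show that they are nevertheless only a small multiple of the current relative entropy, which the friction removes at rate $\sqrt m$. The proof has three parts.

1. The integrator errors have exponential moments at equilibrium. The variational formula for entropy transfers these bounds to every law.
2. The cubic B-spline through the leapfrog iterates solves Newton's equation with the force evaluated at a nearby point. By convexity this displacement costs $O(h^4L^2d)$ in entropy, where $h$ is the step size and $L$ the Lipschitz constant of $\nabla U$. The corresponding bias in [2] is of order $h^2Ld$.
3. A tensor power argument gives a hypocoercive inequality for such random paths from a single, time-independent transport map.

### Complementary Literature

Unadjusted warm-ups are not new. Apers, Gribling and Szilágyi [7] used one to reach $\kappa^{1/2}d^{1/4}$ for Gaussian targets. For general targets, Altschuler and Chewi [8] obtained $d^{1/2}$ in this way. Zhang, Altschuler and Chewi [9] obtained $d^{1/4}$ without acceleration in $\kappa$, building on the warm-start analysis [10] under the Frobenius condition.

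Our entropy argument rests on Lu's Brenier-map corrector for the diffusion [11]; see [12, 13] for related results on exact dynamics and [14] for the $L^2$ theory. The telescoping of energy errors and the bridge idea behind Lemma 6 come from [2].

Other samplers need no Hessian regularity. They achieve $\kappa^{2/3}d^{1/3}$ from a cold start [15] and $\kappa^{1/2}d^{1/4}$ from a warm start [16]. Smaller exponents of $d$ are also possible, without acceleration in $\kappa$ [17, 18]. For unadjusted splitting schemes, tuning from the Hessian bounds and the dimension alone cannot give cold-start acceleration [19].

## 2. General Result

Let $\mu$ be a probability measure on a Polish space, and let $\|\alpha-\tilde\alpha\|_{\rm TV}=\sup_B|\alpha(B)-\tilde\alpha(B)|$. We consider two Markov kernels $\Pi^{\rm u}$ and $\Pi$ with $\mu\Pi=\mu$. They represent one epoch of an unadjusted and of an adjusted chain.

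The framework of [1] requires contraction and high acceptance on the same domain. Here contraction is required on a large class of laws and high acceptance only on a small one.

**Definition 1.** Let $\mathcal W(M)$ be the set of probability measures $\alpha\le M\mu$. Let $\mathcal W^\delta(M)$ be the set of probability measures within total variation distance $\delta$ of an element of $\mathcal W(M)$.

**Assumption A.S.** Let $\varepsilon\in(0,1/2]$, $k=\lceil\log_2(4/\varepsilon)\rceil$ and $\delta=\varepsilon/22$. Let $\nu$ be an initial law, and let $M_w\le M_c$.

- (i) *Acceptance from warm laws:* $\|\alpha\Pi-\alpha\Pi^{\rm u}\|_{\rm TV}\le1/8$ for all $\alpha\in\mathcal W(M_w)$.
- (ii) *Stability:* $\nu(\Pi^{\rm u})^j\in\mathcal W^\delta(\delta M_c)$ and $\mu(\Pi^{\rm u})^j\in\mathcal W^\delta(\delta M_w)$ for $0\le j\le k$.
- (iii) *Convergence from cold laws:* $\|\alpha\Pi^{\rm u}-\mu\|_{\rm TV}\le1/8$ for all $\alpha\in\mathcal W(M_c)$.

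**Theorem 1.** *Under Assumption A.S, $\nu(\Pi^{\rm u})^k\in\mathcal W^\varepsilon(M_w)$ and $\|\nu(\Pi^{\rm u})^k\Pi^k-\mu\|_{\rm TV}\le\varepsilon$.*

*Proof.* Suppose a kernel $P$ maps $\mathcal W(M)$ to within distance $1/4$ of $\mu$. Then
$$\|\alpha P-\tilde\alpha P\|_{\rm TV}\le\tfrac12\|\alpha-\tilde\alpha\|_{\rm TV}+\delta\qquad\text{for }\alpha,\tilde\alpha\in\mathcal W(\delta M).\tag{1}$$
This is trivial if $t=\|\alpha-\tilde\alpha\|_{\rm TV}\le\delta$. Otherwise the probability measures $(\alpha-\tilde\alpha)^\pm/t$ lie in $\mathcal W(M)$, so their images are within distance $1/2$ of each other.

Let $d_j$ be the distance between $\nu(\Pi^{\rm u})^j$ and $\mu(\Pi^{\rm u})^j$. By (ii), (iii) and (1), $d_{j+1}\le d_j/2+4\delta$. Hence $d_k\le2^{-k}+8\delta$, and $\nu(\Pi^{\rm u})^k$ is within $2^{-k}+9\delta$ of some $\alpha\in\mathcal W(\delta M_w)$.

The class $\mathcal W(\delta M_w)$ contains $\mu$ and is preserved by $\Pi$. By (i) and (iii), the bound (1) applies to $\Pi$ with $M=M_w$. Therefore $\|\alpha\Pi^k-\mu\|_{\rm TV}\le2^{-k}+2\delta$. Finally, $2^{1-k}+11\delta\le\varepsilon$. ∎

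## 3. Application to the adjusted kinetic Langevin chain

### 3.1 The Algorithm

Let $\mu_{\rm target}\propto e^{-U}$, $\mathcal N=\mathcal N(0,I_d)$ and $\mu=\mu_{\rm target}\otimes\mathcal N$. Write $z=(x,v)$ and $H(z)=U(x)+|v|^2/2$. The leapfrog step $\theta_s(x,v)=(x',v')$ is
$$x'=x+sv-\tfrac{s^2}2\nabla U(x),\qquad v'=v-\tfrac s2\big(\nabla U(x)+\nabla U(x')\big).$$
It preserves volume, and $\theta_s(x',-v')=(x,-v)$. Fix a step size $h$ and a friction $\gamma$, and put $\beta=e^{-\gamma h}$. The Ornstein–Uhlenbeck (OU) half-step is $O^\xi(x,v)=(x,\sqrt\beta\,v+\sqrt{1-\beta}\,\xi)$.

The *unadjusted* OBABO chain, with kernel $\pi^{\rm u}$, is
$$W_n=O^{\xi_n}(Z_n),\qquad W_n'=\theta_h(W_n),\qquad Z_{n+1}=O^{\xi_n'}(W_n'),$$
where the $\xi_n,\xi_n'\sim\mathcal N$ are independent.

The *adjusted* chain carries a threshold $\ell>0$. Let $\Delta H=H\circ\theta_h-H$. If $\Delta H(W_n)<\ell$, the chain sets $W_n'=\theta_h(W_n)$ and replaces $\ell$ by $\ell-\Delta H(W_n)$. Otherwise $W_n'$ is $W_n$ with its velocity reversed. We consider two rules for the threshold.

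- *Persistent rule* [6, 2]: draw $\ell\sim\mathrm{Exp}(1)$ at the start of each epoch of $\mathfrak E$ steps.
- *Fresh rule* [20]: draw $\ell\sim\mathrm{Exp}(1)$ before every step. This is the usual Metropolis filter, used in [1] with the OABAO ordering.

Let $\Pi$ be the kernel of one adjusted epoch, and let $\Pi^{\rm u}=(\pi^{\rm u})^{\mathfrak E}$. Each adjusted step preserves $\mu\otimes\mathrm{Exp}(1)$ [2, Lemma 2.3], so $\mu\Pi=\mu$ under both rules. Each step needs one new gradient, and one value of $U$ if it is adjusted.

### 3.2 Assumptions & Additional Notation

**Assumption A.1.** $U\in C^3(\mathbb R^d)$, $\min U=0$, and $mI\preceq\nabla^2U\preceq LI$ with $m>0$.

**Assumption A.2.** $\|\nabla^2U(x)-\nabla^2U(y)\|_F\le L_H|x-y|$ for all $x,y$, with $L_H>0$.

Put $\kappa=L/m$ and $\kappa_H=L_Hm^{-3/2}$, and set
$$\Gamma=\kappa+\kappa_H\ \text{ (persistent rule)},\qquad\Gamma=\kappa^{3/2}+\kappa_H\ \text{ (fresh rule)}.$$
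Given $\varepsilon\in(0,1/2]$ and a bound $H_0\ge0$ on the initial energy, define
$$\begin{gathered}\Lambda=\log\frac{A(\kappa+\kappa_H+d+H_0)}\varepsilon,\qquad D=A(d\Lambda+H_0),\qquad\eta=\frac1{A\Lambda^2},\\ \gamma=2\sqrt m,\qquad h^2=\frac{\eta}{m\Gamma\sqrt D},\qquad N=\Big\lceil\frac1{h\sqrt m}\Big\rceil,\qquad\mathfrak E=\lceil A_0\Lambda\rceil N.\end{gathered}\tag{2}$$
The absolute constant $A_0$ is fixed in Proposition 8. The absolute constant $A$ is chosen last and is sufficiently large. The letters $C,c$ and the symbol $O(\cdot)$ involve positive absolute constants that do not depend on $A$. From (2),
$$h^2L\sqrt D\le\eta,\qquad h^2L_H\sqrt D\le\eta\sqrt m,\qquad1\le Nh\sqrt m\le2,\qquad\log D\le2\Lambda.\tag{3}$$
With $k$ as in A.S, we also have $k\mathfrak Eh\sqrt m\le C\Lambda^2$ and $\log(k\mathfrak E)\le C\Lambda$.

For a random vector $(x,v_1,\dots,v_j)$ with $j\in\{0,1,2\}$, let $\mathsf K(x,v_1,\dots,v_j)$ be the relative entropy of its law with respect to $\mu_{\rm target}\otimes\mathcal N^{\otimes j}$. Then $\mathsf J(x,v)=\mathsf K(x,v)-\mathsf K(x)$ is the mean relative entropy, with respect to $\mathcal N$, of the conditional law of $v$ given $x$. We use three standard facts.

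- **(F1)** The variational inequality $\alpha(\phi)\le\mathrm{KL}(\alpha|\tilde\alpha)+\log\tilde\alpha(e^\phi)$. It implies $\mathbb E\big|\mathbb E[v|x]\big|^2\le2\mathsf J(x,v)$.
- **(F2)** Talagrand's inequality $W_2^2(\alpha,\mu_{\rm target})\le\frac2m\mathrm{KL}(\alpha|\mu_{\rm target})$, and $\mu_{\rm target}(e^{f-\mu_{\rm target}(f)})\le e^{\mathrm{Lip}(f)^2/(2m)}$; see [21].
- **(F3)** $|\nabla U|^2\le2LU$, and $\mu(e^{aH})\le(1-a)^{-2d}$ for $0\le a<1$. The second bound follows from convexity of $H$ by dilation about its minimizer.

The exact Hamiltonian flow is denoted by $\varphi_s=(X_s,V_s)$. It preserves $H$ and $\mu$, so $|V_s|\le\sqrt{2H}$ and $|\nabla U(X_s)|\le\sqrt{2LH}$.

### 3.3 Mixing Guarantees

**Theorem 2.** *Suppose A.1 and A.2 hold,, and choose the parameters as in (2). For every $z\in\mathbb R^{2d}$ with $H(z)\le H_0$,*
$$\big\|\delta_z\,\pi^{\rm u}\,(\Pi^{\rm u})^k\,\Pi^k-\mu\big\|_{\rm TV}\le\varepsilon .$$
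*The total number of steps is $2k\mathfrak E+1$. Up to an absolute constant, it is at most*
$$\Lambda^3\,(d\Lambda+H_0)^{1/4}\times\begin{cases}\kappa^{1/2}+\kappa_H^{1/2}&\text{for the persistent rule},\\ \kappa^{3/4}+\kappa_H^{1/2}&\text{for the fresh rule}.\end{cases}$$
*Moreover, the law at the end of the unadjusted phase belongs to $\mathcal W^\varepsilon(e^{C\Lambda})$.*

**Remark 1 (Initialization).** From any position, $O(\kappa^{1/2}\log(2+H_0))$ steps of Nesterov's method [22] reach a point with $U\le d$. Starting the chain there with zero velocity, the total cost depends only logarithmically on $H_0$.

**Remark 2 (Exponents).** The factor $\kappa^{1/2}$ is necessary for every algorithm when $d\gtrsim\kappa^{1/2}$ [23]. The factor $d^{1/4}$ is the optimal scaling of leapfrog HMC on product targets [4]. The exponent $3/4$ for the fresh rule agrees with the free-field prediction of [5] and the experiments of [2]. We prove no matching lower bounds in $d$ or $\kappa_H$, nor for the exponent $3/4$.

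**Remark 3 (The warm-up is needed).** Take $U=|x|^2/2$ and $Z_0=0$. Keep the filter on throughout, with any $h,\gamma,\mathfrak E$ and either rule. By (4) below, the accepted energy errors sum to the increment of $h^2|x|^2/8$. This increment is less than the sum of the thresholds drawn, so $\mathbb E|x_n|^2\le8n/h^2$.

Also, $\|x_n\|_{L^2}+\max(\|v_n\|_{L^2},\sqrt d)$ grows by at most a factor $1+Ch$ per step when $h\le1$. This gives $\mathbb E|x_n|^2\le C(nh)^2d$ for $nh\le1$. Accuracy $1/4$ requires $\mathbb E|x_n|^2\ge d/10$, and hence $n\ge c\max(h^2d,1/h)\ge cd^{1/3}$.

*Proof of Theorem 2.* The step count follows from (2), because $k\le C\Lambda$ and $N\le2\sqrt A\,\Lambda\,\Gamma^{1/2}D^{1/4}$. We verify A.S using the results of Section 4. Take
$$\nu=\delta_z\pi^{\rm u},\qquad M_c=e^{D/32},\qquad M_w=e^{2C_2\Lambda},$$
where $C_2\ge1$ is the constant of Lemma 4. Note that $e^{-\Lambda}\le\delta/2$.

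*(i).* Let $\alpha\in\mathcal W(M_w)$, and drive both chains by the same Gaussian variables. They agree until the first rejection. Apply Lemma 4 with $u=4C_2\Lambda$. Outside an event of probability $e^{-u}$, the identity (4) and the definition (8) give
$$\max_{n\le\mathfrak E}\Big|\sum_{j<n}\Delta H(W_j)\Big|\le Cu\,(\eta+\mathfrak Eh\sqrt m\,\eta)\le C/A .$$
Under the persistent rule, a rejection requires the initial threshold to be at most this maximum.

Under the fresh rule, $h^3L^{3/2}\sqrt D\le h\sqrt m\,\eta$, so the same event gives $\sum_{j<\mathfrak E}|\Delta H(W_j)|\le C/A$. In both cases the probability of a rejection is at most $e^{-u}+C/A\le1/8$.

*(ii).* Under $\nu$, the position is Gaussian with covariance $h^2(1-\beta)I$. Given the position, the velocity is Gaussian with covariance $(1-\beta)I$. Since $1-\beta\ge h\sqrt m$ and $\int e^{-H}\le(2\pi)^dm^{-d/2}$,
$$d\nu/d\mu\le(mh^2)^{-d}e^H\le e^{Cd\Lambda+H}.$$
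By Lemma 5, $H(Z_1)\le C(H_0+|\xi_0|^2+|\xi_0'|^2)$. This is at most $C(H_0+d+\Lambda)$ except with probability $e^{-\Lambda}$. Hence $\nu\in\mathcal W^{\delta/2}(e^{D/128})$.

Lemma 4 with $u=D/64$ now gives the first half of (ii). With $u=C_2\Lambda$ and initial law $\mu$, it gives the second half.

*(iii).* Let $\alpha\in\mathcal W(M_c)$. Lemma 4 with $u=D/16$ shows that Proposition 8 applies with $p\le e^{-D/16}$. The resulting bound is at most $CA^{-1/2}\le1/8$.

Theorem 1 completes the proof. ∎

## 4. Key Ingredients of the Proof of Theorem 2

### 4.1 Verifying A.S (i): Energy Error Estimates

Let $x'$ be the position of $\theta_h(z)$, and define
$$G=\tfrac{h^2}8|\nabla U|^2,\qquad\mathsf R(x,x')=U(x')-U(x)-\tfrac12\big(\nabla U(x)+\nabla U(x')\big)\cdot(x'-x).$$
Write $R(z)=\mathsf R(x,x')$. Expanding both kinetic energies around $(x'-x)/h$ gives the identity, used also in [2],
$$\Delta H(z)=G(x')-G(x)+R(z).\tag{4}$$
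For $\lambda\in[0,1]$, put
$$c_\lambda=(1-\lambda)x+\lambda x',\qquad r_\lambda=(1-\lambda)\nabla U(x)+\lambda\nabla U(x')-\nabla U(c_\lambda).\tag{5}$$
Let $\bar G=\frac{h^2}8\mu(\Delta U)$, where $\Delta U$ is the Laplacian of $U$. The normalized errors are
$$\phi_1=\frac{|G(x)-\bar G|}\eta,\qquad\phi_2=\frac{|R(z)|}{h\sqrt m\,\eta},\qquad\phi_3=\frac{|G(x')-G(x)|}{h^3L^{3/2}\sqrt D},\qquad\phi_4=\frac{\max_\lambda|r_\lambda|^2}{m\eta^2}.$$

**Lemma 3.** *There is an absolute constant $C_1$ such that $\mu(e^{\phi_1/C_1})\le2$ and $\mu(e^{\phi_i/C_1}\mathbf 1_{\{H\le D\}})\le e^\Lambda$ for $i=2,3,4$. Consequently, if $H(z)\le D$ almost surely, then $\mathbb E\phi_i(z)\le C_1(\mathsf K(z)+\Lambda)$ for all $i$.*

*Proof.* The consequence is (F1). By Jensen's inequality, it suffices to prove the bounds with $C$ and $e^{C\Lambda}$ on the right-hand sides.

*Bound for $\phi_1$.* For $\tau=\pm1/(2L\sqrt D)$, the map $x\mapsto x+\tau\nabla U(x)$ is a diffeomorphism. Change variables in $\int e^{-U}$, and use
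$$U(x+\tau\nabla U)\le U+\tau|\nabla U|^2+L^2\tau^2U,\qquad\log\det(I+\tau\nabla^2U)\ge\tau\Delta U-dL^2\tau^2 .$$
This yields $\mu\big(e^{-\tau(|\nabla U|^2-\Delta U)-U/(4D)}\big)\le e^{1/4}$. By Cauchy–Schwarz and (F3),
$$\mu\Big(\exp\frac{\big||\nabla U|^2-\Delta U\big|}{4L\sqrt D}\Big)\le C.$$
By A.2, $\Delta U$ is $\sqrt d\,L_H$-Lipschitz. So (F2) gives the same bound for $|\Delta U-\mu(\Delta U)|/(L_H\sqrt{D/m})$. Combine the two bounds using (3).

*Variation of the Hessian.* For fixed $x$, the matrices $B_i=\partial_i\nabla^2U(x)$ satisfy $\sum_i|B_ie|^2=\|\nabla^3U(x)[e]\|_F^2\le L_H^2$ for every unit vector $e$. The tail bound for Gaussian matrix series [24, Theorem 4.1] therefore gives
$$\mathcal N\big(\|\nabla^3U(x)[v]\|_{\rm op}\ge tL_H\big)\le2d\,e^{-t^2/2}.$$
Define
$$\Xi(z)=\frac1{hL_H}\int_0^h\|\nabla^3U(X_s)[V_s]\|_{\rm op}\,ds .$$
By Jensen's inequality and invariance of $\mu$,
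$$\mu(e^{\Xi^2/4})\le1+2d,\qquad\|\nabla^2U(X_s)-\nabla^2U(X_{s'})\|_{\rm op}\le hL_H\Xi\quad(0\le s,s'\le h).\tag{6}$$
On $\{H\le D\}$, the integral form of the flow also gives
$$|x'-X_h|\le Ch^3L\sqrt D\le Ch\eta,\qquad|c_\lambda-X_{\lambda h}|\le Ch^2\sqrt{LD}.\tag{7}$$

*Bound for $\phi_4$.* Let $\mathcal E(y)=\nabla U(y)-\nabla U(x)-\nabla^2U(x)(y-x)$, so that $r_\lambda=\lambda\mathcal E(c_1)-\mathcal E(c_\lambda)$. On $\{H\le D\}$, (6) gives
$$|\mathcal E(X_s)|\le h^2L_H\Xi\sqrt{2D},\qquad\|\nabla\mathcal E(y)\|_{\rm op}\le hL_H\Xi+L_H|y-X_s|.$$
By (7) and (3), $|\mathcal E(c_\lambda)|\le Ch^2L_H\sqrt D\,(1+\Xi)$. Hence $\phi_4\le C(1+\Xi^2)$, and (6) applies.

*Bound for $\phi_2$.* Put $\sigma=h^3L_H\sqrt D$, which is at most $h\sqrt m\,\eta$. The function $\mathsf R$ is antisymmetric, and
$$\nabla_{x'}\mathsf R=\tfrac12\big[\nabla U(x')-\nabla U(x)-\nabla^2U(x')(x'-x)\big],\qquad\nabla^2_{x'}\mathsf R=-\tfrac12\nabla^3U(x')[x'-x].$$
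By (6), both partial gradients of $\mathsf R$ at $(X_0,X_h)$ have norm at most $h^2L_H\Xi\sqrt H$. Taylor's formula and (7) then give
$$|R(z)-\mathsf R(X_0,X_h)|\le C\sigma(1+\Xi)\quad\text{on }\{H\le D\}.$$
By invariance of $\mu$, it remains to treat $\varrho(z)=\mathsf R(X_{-h/2},X_{h/2})$.

Reversing $v$ exchanges the two arguments. Thus $\varrho$ is odd in $v$ and has mean zero given $x$. Since $\|\partial_vX_{\pm h/2}\|_{\rm op}\le h$,
$$|\nabla_v\varrho|\le2h^3L_H\sqrt H\;\Xi\circ\varphi_{-h/2}.$$
The Maurey–Pisier inequality [25] states that $\|f-\mathcal N(f)\|_p\le C\sqrt p\,\|\nabla f\|_p$ in $L^p(\mathcal N)$. Together with (6) and (F3), it gives
$$\|\varrho\|_{L^p(\mu)}\le Ch^3L_H\sqrt{p\,(p+\Lambda)(p+d)},\qquad p\ge1 .$$
For $p\le D$ this is at most $C\sigma(p+\Lambda)$. For $p>D$, the trapezoidal bound $|\mathsf R(x,x')|\le L_H|x'-x|^3/12$ gives $|\varrho|\le\sigma D\le\sigma p$ on $\{H\le D\}$.

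Hence $\|\varrho\mathbf 1_{\{H\le D\}}\|_p\le C\sigma(p+\Lambda)$ for all $p\ge1$. By Markov's inequality, $|\varrho|\mathbf 1_{\{H\le D\}}$ exceeds $Ce\sigma(p+\Lambda)$ with probability at most $e^{-p}$. This gives the exponential moment.

*Bound for $\phi_3$.* On $\{H\le D\}$, (7) gives $|G(x')-G(X_h)|\le Ch^3L^{3/2}\sqrt D$. Moreover,
$$G(X_h)-G(x)=\frac{h^2}4\int_0^hV_s\cdot(\nabla^2U\,\nabla U)(X_s)\,ds,$$
and $|\nabla^2U\,\nabla U|\le L^{3/2}\sqrt{2D}$ on $\{U\le D\}$. Apply Jensen's inequality, invariance of $\mu$ and Gaussian integration in $v$. ∎

### 4.2 Verifying A.S (ii): Exit Probability Estimates

For $u\ge\Lambda$, define
$$\mathcal D_u=\{H\le D\}\cap\{\phi_1,\phi_2,\phi_3\le6C_1u\}.\tag{8}$$

**Lemma 4.** *There is an absolute constant $C_2\ge1$ with the following property. Let $C_2\Lambda\le u\le D/16$, and start the unadjusted chain from $\alpha\in\mathcal W(e^{u/2})$. With probability at least $1-e^{-u}$, $W_n\in\mathcal D_u$ for all $n\le k\mathfrak E$. Moreover, $\alpha(\pi^{\rm u})^n\in\mathcal W^{e^{-u}}(e^u)$ for all such $n$.*

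*Proof.* By (F3), $\mu(H>D)\le4^de^{-D/2}\le e^{-D/4}$. With Lemma 3, this gives $\mu(\mathcal D_u^c)\le4e^{-4u}$. The measure $\tilde\mu=e^{G-\bar G}\mu$ therefore satisfies $\tilde\mu(\mathcal D_u^c)\le3e^{-2u}$, by Cauchy–Schwarz.

The OU steps preserve $\tilde\mu$. By (4) and volume preservation, $\theta_h$ maps the restriction of $\tilde\mu$ to $\mathcal D_u$ to a measure bounded by $e^{6C_1uh\sqrt m\,\eta}\tilde\mu$. Note that
$$6C_1u\,(2\eta+k\mathfrak Eh\sqrt m\,\eta)\le Cu/A\le u/4.$$
Let $\mathcal G_n=\{W_0,\dots,W_n\in\mathcal D_u\}$. By induction, for $1\le n\le k\mathfrak E$, the laws of $Z_n$ and $W_n$ restricted to $\mathcal G_{n-1}$ are bounded by $e^{3u/4-6C_1u\eta}\tilde\mu$. Hence
$$\mathbb P(\mathcal G_{k\mathfrak E}^c)\le3(k\mathfrak E+1)e^{-5u/4}\le e^{-u},$$
provided $C_2$ is large enough.

Since $Z_n$ and $W_n$ have the same position, the law of $Z_n$ restricted to $\mathcal G_n$ is bounded by $e^{3u/4}\mu$. Conditioning on $\mathcal G_n$ gives the last claim. ∎

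### 4.3 Verifying A.S (iii): Entropy Decay

We first show that maps resembling one leapfrog step barely increase relative entropy, for any input law.

**Lemma 5.** *Let $s,s'\in[0,h]$, $|a_0|,|a_1|\le1$ and $|b|\le h$. Put $g_0=\nabla U(x)$ and $g_1=\nabla U(x+s'v-\frac{s'^2}2g_0)$, and let*
$$F(x,v)=\big(x+sv+h^2(a_0g_0+a_1g_1),\ v-(s-b)g_0-bg_1\big).$$
*Then $H\circ F\le2H$. If $z$ is random with $\mathbb EH(z)=O(D)$ and $K=\mathsf K(z)<\infty$, then $\mathsf K(F(z))\le K+C\eta(K+1)$. In particular, this applies to $F=\theta_s$.*

*Proof.* Use the norm $(|x|^2/h^2+|v|^2)^{1/2}$ on $\mathbb R^{2d}$. In the corresponding operator norm, the derivatives of $F$ and of $\varphi_s$ both differ by $O(h^2L)$ from the shear $(x,v)\mapsto(x+sv,v)$. The position components of $F$ and $\varphi_s$ differ by $O(h^2\sqrt{LH})$, and the velocity components differ by $O(h^2L\sqrt H)$. Thus $F=(\mathrm{id}+\zeta)\circ\varphi_s$, where
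$$\|\nabla\zeta\|\le C_*h^2L,\qquad L|\zeta_x|^2+|\zeta_v|^2\le Ch^4L^2H .$$
This implies $H\circ F\le(1+Ch^2L)H\le2H$.

The vector $\hat z=\varphi_s(z)$ has the same relative entropy and energy as $z$. Let $\tau_*=1/(2C_*\eta)\ge1$. For $|\tau|\le\tau_*$ we have $\|\tau\nabla\zeta\|\le1/2$, so $\mathrm{id}+\tau\zeta$ is a diffeomorphism. Therefore
$$f(\tau):=\mathsf K\big(\hat z+\tau\zeta(\hat z)\big)=K+\mathbb E\big[H(\hat z+\tau\zeta)-H(\hat z)-\log\det(I+\tau\nabla\zeta)\big].$$
Let $B=\mathbb E[(\nabla H\cdot\zeta-\operatorname{div}\zeta)(\hat z)]$. A second-order expansion gives
$$|f(\tau)-K-\tau B|\le C\tau^2h^4L^2(\mathbb EH+d)\le C\tau^2\eta^2 .$$
Since $f(-\tau_*)\ge0$, we get $B\le(K+C)/\tau_*$. Now take $\tau=1$. ∎

Next we interpolate a leapfrog step $(x',v')=\theta_h(x,v)$. Let $g_0=\nabla U(x)$ and $g_1=\nabla U(x')$. For $s=\lambda h\in[0,h]$, set
$$y_s=x+sv-\Big(\frac{h^2}6+\frac{s^2}2\Big)g_0-\frac{s^3}{6h}(g_1-g_0).\tag{9}$$
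This is a piece of the cubic B-spline whose control points are the leapfrog positions. Direct computation gives, in the notation of (5),
$$\begin{gathered}(y_0,\dot y_0)=\big(x-\tfrac{h^2}6g_0,\ v\big),\qquad(y_h,\dot y_h)=\big(x'-\tfrac{h^2}6g_1,\ v'\big),\\ \ddot y_s=-\nabla U(c_\lambda)-r_\lambda,\qquad y_s=c_\lambda-\tfrac{h^2}6\big[(1-\lambda)^3g_0+\lambda^3g_1\big].\end{gathered}\tag{10}$$
The friction acts only at the ends of a step. The next lemma shows that the two ends control the entropies in between.

**Lemma 6.** *Let $z=(x,v)$ be random with $H(z)\le D$ and $K=\mathsf K(z)<\infty$, and let $z'=\theta_h(z)$. Then $\mathsf K(y_s,\dot y_s)\le K+C\eta(K+1)$ for all $s\in[0,h]$. Moreover,*
$$\mathsf K(y_{\lambda h})\ge K-\mathsf J(z)-\mathsf J(z')-\mathsf e(\lambda),$$
*where $\mathsf e\ge0$ and $\int_0^1\mathsf e(\lambda)\,d\lambda\le C\eta(K+1)$.*

*Proof.* The map $z\mapsto(y_s,\dot y_s)$ has the form in Lemma 5, which gives the first claim. If $\lambda(1-\lambda)<\eta$, take $\mathsf e(\lambda)=K$. These $\lambda$ form a set of measure at most $4\eta$.

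Now assume $\lambda(1-\lambda)\ge\eta$. We write $a\preceq b$ for $a\le b+C\eta(K+1)$. Every vector to which Lemma 5 is applied below has mean energy $O(D)$ and relative entropy at most $2K+1$.

*Splitting the step.* Let $\xi\sim\mathcal N$ be independent of $z$. Put $h_0=h\sqrt\lambda$, $h_1=h\sqrt{1-\lambda}$ and
$$p=\sqrt\lambda\,v+\sqrt{1-\lambda}\,\xi,\qquad q=\sqrt{1-\lambda}\,v-\sqrt\lambda\,\xi.$$
Then $\mathsf K(x,p,q)=K$ by orthogonal invariance. Define
$$(w,p')=\theta_{h_0}(x,p),\qquad q'=q+e,\qquad e=\tfrac{h_1}2\big(\nabla U(w)-\nabla U(x)\big).$$
The position of $\theta_{h_0}(w,-p')$ is $x$. Since $h_0p+h_1q=hv$, the position of $\theta_{h_1}(w,q')$ is $x'$.

The pairs $(w,p')$ and $(x,p)$ determine each other, so $q$ has the same conditional law given either of them. Lemma 5 therefore gives $\mathsf K(w,p',q)\preceq K$.

The shift $e$ is a function of $(x,p)$, and $\mathbb E|e|^2\le C\eta^2$. By (F1), adding it to $q$ changes the relative entropy by
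$$\mathbb E[e\cdot q+|e|^2/2]\le C\eta\sqrt K+C\eta^2.$$
Thus $\mathsf K(w,p',q')\preceq K$.

Given $w$, relative entropy with respect to $\mathcal N\otimes\mathcal N$ is superadditive. With Lemma 5, this yields
$$\mathsf K(x)+\mathsf K(x')\preceq\mathsf K(w,p')+\mathsf K(w,q')\le\mathsf K(w,p',q')+\mathsf K(w)\preceq K+\mathsf K(w).\tag{11}$$

*Comparison with the spline.* Write $y=y_{\lambda h}$ and $\sigma=h\sqrt{\lambda(1-\lambda)}$. Then $w=c_\lambda+\sigma\xi$. By (10),
$$w=y+a_0h^2\nabla U(y)+\sigma(\xi+e'),\qquad a_0=\tfrac16\big[(1-\lambda)^3+\lambda^3\big],$$
where $e'$ is a function of $z$ and $|e'|\le Ch^3L\sqrt D/\sigma\le C\sqrt\eta$.

By convexity of relative entropy, $\mathsf K(y,\xi+e')\le\mathsf K(y)+C\eta$. Lemma 5 with $s=\sigma$ and $a_1=b=0$ then gives $\mathsf K(w)\preceq\mathsf K(y)$.

Finally, $\mathsf K(x)=K-\mathsf J(z)$ and $\mathsf K(x')=\mathsf K(z')-\mathsf J(z')$. Lemma 5 applied to the reversed step gives $K\preceq\mathsf K(z')$. Insert these relations into (11). ∎

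The following hypocoercive inequality uses only A.1 and has no dimension dependence. Put
$$T=Nh,\qquad\langle f\rangle=\frac1T\int_0^Tf(t)\,dt,\qquad a(t)=\frac{6t(T-t)}{T^2}.$$
Then $\langle a\rangle=1$, $a\le3/2$ and $|a'|\le6/T$.

**Lemma 7.** *Let $(y_t)_{0\le t\le T}$ be a random continuous path that is $C^2$ on each interval $[jh,(j+1)h]$ and satisfies $\ddot y_t=-\nabla U(c_t)-r_t$. Suppose $y,\dot y,c,r$ are bounded by a deterministic constant. Suppose also that $\mathsf K(y_t)\le K_*<\infty$ for all $t$, and that $J=\langle\mathsf J(y_t,\dot y_t)\rangle<\infty$. Put $\iota_j=\mathbb E[\dot y_{jh+}-\dot y_{jh-}\,|\,y_{jh}]$ and*
$$B=\frac J{T^2}+\langle\mathbb E|r_t|^2\rangle+\frac1{hT}\sum_{j=1}^{N-1}\mathbb E|\iota_j|^2 .$$
*Then*
$$\langle a\,\mathsf K(y_t)\rangle\le3J+L\langle\mathbb E|y_t-c_t|^2\rangle+C\sqrt{K_*B/m}.\tag{12}$$

*Proof.* Let $\nu_t$ be the law of $y_t$, and set
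$$\bar\nu=\langle a\nu_t\rangle,\qquad\hat\nu=\frac12\langle\nu_t\rangle+\frac1{2N}\sum_{j=0}^{N-1}\nu_{jh}.$$
Then $\bar\nu\le3\hat\nu$, and $\mathrm{KL}(\hat\nu|\mu_{\rm target})\le K_*$ by convexity.

*Step 1: a smooth test field.* Let $\psi$ be smooth with $\nabla^2\psi\succ0$, and let $b(y)=y-\nabla\psi(y)$. Since $a(0)=a(T)=0$,
$$0=\int_0^T\big[a'\,b\cdot\dot y+a\,\dot y\cdot(I-\nabla^2\psi)\dot y+a\,b\cdot\ddot y\big]dt+\sum_{j=1}^{N-1}a(jh)\,b(y_{jh})\cdot(\dot y_{jh+}-\dot y_{jh-}).$$
For $Q\succ0$ we have $\mathcal N(e^{v\cdot(I-Q)v/2})=(\det Q)^{-1/2}$. So (F1), applied conditionally on $y_t$, gives
$$\mathbb E\big[\dot y_t\cdot(I-\nabla^2\psi(y_t))\dot y_t\big]\le2\mathsf J(y_t,\dot y_t)-\mathbb E\log\det\nabla^2\psi(y_t).$$
Convexity and smoothness of $U$ at the point $c$ give
$$b(y)\cdot\nabla U(c)\ge U(y)-U(\nabla\psi(y))-\tfrac L2|y-c|^2 .$$
In the term containing $a'$ and in the jump terms, condition on the position. Then apply Cauchy–Schwarz and (F1). After division by $T$, we obtain
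$$\bar\nu\big(\log\det\nabla^2\psi+U-U\circ\nabla\psi\big)\le3J+L\langle\mathbb E|y_t-c_t|^2\rangle+C\sqrt B\,\|b\|_{L^2(\hat\nu)}.\tag{13}$$

*Step 2: the Brenier map.* Now let $\nabla\psi$ be the Brenier map from $\hat\nu$ to $\mu_{\rm target}$. We claim that (13) holds with the Alexandrov Hessian of $\psi$.

Let $\psi_n$ be the infimal convolution of $\psi$ with $n|\cdot|$. It is convex and $n$-Lipschitz. For $\hat\nu$-almost every $y$, we have $|\nabla\psi_n(y)|\le|\nabla\psi(y)|$, and $\psi_n=\psi$ near $y$ for large $n$.

Apply (13) to a mollification of $\psi_n$ plus $\rho|y|^2/2$, where $\rho>0$. Remove the mollification, then let $n\to\infty$, and then let $\rho\to0$. The gradients converge in $L^2(\hat\nu)$, and $U$ has quadratic growth. The log-determinants are bounded below by $d\log\rho$, so Fatou's lemma applies in the first two limits. Here we use that the singular part of the Hessian of a convex function is nonnegative. In the last limit, use $\log\det(\nabla^2\psi+\rho I)\ge\log\det\nabla^2\psi$. This proves the claim.

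By the Monge–Ampère equation [26, Theorem 4.4], the integrand on the left of (13) equals $\log(d\hat\nu/d\mu_{\rm target})$ almost everywhere. By (F2), $\|b\|_{L^2(\hat\nu)}^2\le2K_*/m$. Since $\bar\nu\le3\hat\nu$,
$$\mathrm{KL}(\bar\nu|\mu_{\rm target})-\log3\le\text{the right-hand side of (12)}.\tag{14}$$

*Step 3: tensor powers.* Apply (14) to $n$ independent copies of the path, with potential $\sum_{l\le n}U(y^l)$. This potential has the same constants $m$ and $L$, and the right-hand side of (14) is multiplied by $n$.

Choose bounded functions $f_1,f_2,\dots$ with $f_1=0$ and $\mu_{\rm target}(e^{f_i})=1$, such that $\mathrm{KL}(\alpha|\mu_{\rm target})=\sup_i\alpha(f_i)$ for all $\alpha$. For example, normalize the rational simple functions on a countable generating algebra.

For a positive integer $i_0$, the function $\Psi=\max_{i\le i_0}\sum_{l\le n}f_i(y^l)$ satisfies $\mu_{\rm target}^{\otimes n}(e^\Psi)\le i_0$. By (F1),
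$$\mathrm{KL}\big(\langle a\nu_t^{\otimes n}\rangle\,\big|\,\mu_{\rm target}^{\otimes n}\big)\ge n\Big\langle a\max_{i\le i_0}\nu_t(f_i)\Big\rangle-\log i_0 .$$
Divide by $n$, let $n\to\infty$, and then let $i_0\to\infty$. Monotone convergence gives (12). ∎

**Proposition 8.** *There is an absolute constant $A_0$ with the following property. Start the unadjusted chain from $\alpha\in\mathcal W(e^D)$. Suppose the event $\mathcal G=\{H(W_n)\le D\text{ for all }n\le\mathfrak E\}$ has probability $1-p\ge1/2$. Then*
$$\|\alpha\Pi^{\rm u}-\mu\|_{\rm TV}\le p+C\,(e^{-\Lambda}+\eta\Lambda+p)^{1/2}.$$

*Proof.* Write $W_n=(x_n,v_n)$ and $W_n'=(x_{n+1},v_n')$. Merging consecutive OU half-steps gives
$$v_{n+1}=\beta v_n'+\sqrt{1-\beta^2}\,\zeta_{n+1},$$
where the $\zeta_n\sim\mathcal N$ are independent of each other and of $W_0$.

From now on, all expectations and entropies refer to $\mathbb Q=\mathbb P(\,\cdot\,|\,\mathcal G)$. Let $\chi_n$ be the mean relative entropy, with respect to $\mathcal N$, of the conditional law of $\zeta_n$ given $(W_0,\zeta_1,\dots,\zeta_{n-1})$. The chain rule gives
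$$\sum_{n=1}^{\mathfrak E}\chi_n\le-\log(1-p)\le2p.$$
Put $K_n=\mathsf K(W_n)$, $J_n=\mathsf J(W_n)$ and $J_n'=\mathsf J(W_n')$. Then $K_0\le D+1$.

*Step 1: dissipation.* Let $\mathcal N_\beta$ be the law of a pair of standard Gaussian vectors with correlation $\beta$. Nelson's inequality [27] states that
$$\mathcal N_\beta(f\otimes g)\le\|f\|_{1+\beta}\|g\|_{1+\beta}.$$
By (F1), the two marginal relative entropies of any pair therefore sum to at most $1+\beta$ times its relative entropy with respect to $\mathcal N_\beta$.

Apply this to $(v_n',v_{n+1})$ given $x_{n+1}$. We obtain $J_n'+J_{n+1}\le(1+\beta)(J_n'+\chi_{n+1})$, and hence
$$\mathfrak d_n:=J_n'-J_{n+1}+2\chi_{n+1}\ge(1-\beta)J_n'\ge0.\tag{15}$$
The leapfrog step preserves volume, and the OU step preserves the position. With (4), this gives the exact balance
$$K_n=K_0-\sum_{j<n}\mathfrak d_j+2\sum_{j=1}^n\chi_j+\mathbb E[G(x_n)-G(x_0)]+\sum_{j<n}\mathbb ER(W_j).$$
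All terms are finite, by induction.

*Step 2: one window of $N$ steps.* Set
$$\mathfrak d=\sum_{j<N}\mathfrak d_j,\qquad\chi=\sum_{j=1}^N\chi_j,\qquad\mathfrak e=\sqrt\eta\,K_0+\eta\Lambda+\chi .$$
By Lemma 3 and (3), for $n\le N$ the last two terms of the balance are bounded in absolute value by $C\eta(\max_{j\le N}K_j+\Lambda)$. Taking the maximum over $n$ and absorbing this term gives $\max_{j\le N}K_j\le K_0+C\mathfrak e$. Consequently,
$$\Big|K_n-K_0+\sum_{j<n}\mathfrak d_j\Big|\le C\mathfrak e\qquad(n\le N).\tag{16}$$
Since $N(1-\beta)\ge1$ and $1/N\le\sqrt\eta$, (15) yields
$$\frac1N\sum_{j<N}(J_j+J_j')\le2\mathfrak d+C\mathfrak e.\tag{17}$$

Concatenate the arcs (9) that start from $W_0,\dots,W_{N-1}$. By (10), the resulting path is continuous, and its velocity jumps by $v_j-v_{j-1}'$ at time $jh$. Lemma 6, together with (16) and (17), gives
$$\langle a\,\mathsf K(y_t)\rangle\ge K_0-C(\mathfrak d+\mathfrak e),\qquad J\le C(\mathfrak d+\mathfrak e),\qquad\mathsf K(y_t)\le K_*:=K_0+C\mathfrak e .$$
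By (10) and Lemma 3,
$$L|y_t-c_t|^2\le C\eta^2,\qquad\mathbb E|r_t|^2\le Cm\,\mathfrak e.$$
The point $y_{jh}$ is a function of $x_j$. So (F1) and $1-\beta\le\gamma h$ give
$$\mathbb E|\iota_j|^2\le4\gamma^2h^2J_{j-1}'+8\gamma h\,\chi_j .$$
Since $\gamma$ and $1/T$ are both of order $\sqrt m$, it follows that $B\le Cm(\mathfrak d+\mathfrak e)$. Lemma 7 now reads
$$K_0\le C(\mathfrak d+\mathfrak e)+C\sqrt{(K_0+\mathfrak e)(\mathfrak d+\mathfrak e)}.$$
Young's inequality gives $K_0\le C(\mathfrak d+\mathfrak e)$. Insert this into (16) with $n=N$. For $A$ large enough,
$$K_N\le(1-c)K_0+C(\eta\Lambda+\chi).\tag{18}$$

*Step 3: iteration.* The same argument applies to every window of $N$ steps in the epoch. Because $K_0\le D+1\le2e^{2\Lambda}$, we can choose an absolute constant $A_0$ such that (18) gives
$$K_{\mathfrak E-N}\le C(e^{-\Lambda}+\eta\Lambda+p).$$
By (16) and Lemma 5, the same bound holds for $\mathsf K(W'_{\mathfrak E-1})$ with a larger $C$. Apply Pinsker's inequality and $\|\mathbb Q-\mathbb P\|_{\rm TV}\le p$. The final OU half-step preserves $\mu$ and does not increase the total variation distance. ∎

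## References

1. N. Bou-Rabee and S. Oberdörster. Mixing of Metropolis-adjusted Markov chains via couplings: the high acceptance regime. *Electron. J. Probab.* 29 (2024).
2. N. Bou-Rabee. Persistence pays: square-root condition-number dependence for Metropolis-adjusted kinetic Langevin Monte Carlo with a non-reversibly updated accept/reject uniform. arXiv:2610.35781.
3. S. Oberdörster. High-probability uniform mixing via Dobrushin contraction and accelerated Hamiltonian Monte Carlo. arXiv:2611.21305.
4. A. Beskos, N. Pillai, G. Roberts, J. M. Sanz-Serna and A. Stuart. Optimal tuning of the hybrid Monte Carlo algorithm. *Bernoulli* 19 (2013).
5. A. D. Kennedy and B. Pendleton. Cost of the generalised hybrid Monte Carlo algorithm for free field theory. *Nucl. Phys. B* 607 (2001).
6. R. M. Neal. Non-reversibly updating a uniform [0,1] value for Metropolis accept/reject decisions. arXiv:2001.11950.
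7. S. Apers, S. Gribling and D. Szilágyi. Hamiltonian Monte Carlo for efficient Gaussian sampling: long and random steps. *J. Mach. Learn. Res.* 25 (2024).
8. J. M. Altschuler and S. Chewi. Faster high-accuracy log-concave sampling via algorithmic warm starts. *J. ACM* 71 (2024).
9. M. S. Zhang, J. M. Altschuler and S. Chewi. Algorithmic warm starts for Hamiltonian Monte Carlo. arXiv:2603.22741.
10. Y. Chen, K. Gatmiry and M. Jiang. When does Metropolized Hamiltonian Monte Carlo provably outperform Metropolis-adjusted Langevin algorithm? arXiv:2304.04724.
11. J. Lu. A sharp hypocoercive entropy decay estimate for underdamped Langevin dynamics. arXiv:2605.01933.
12. B. Li and J. Lu. Space-time log-Sobolev inequality and hypocoercive hypercontractivity for underdamped Langevin dynamics. arXiv:2605.25083.
13. S. Mitra, V. Srinivasan, X. Wang and A. Wibisono. Accelerated mixing time of randomized Hamiltonian Monte Carlo. arXiv:2607.12902.
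14. Y. Cao, J. Lu and L. Wang. On explicit $L^2$-convergence rate estimate for underdamped Langevin dynamics. *Arch. Ration. Mech. Anal.* 247 (2023).
15. F. Chen, S. Chewi, A. Rakhlin and M. S. Zhang. Exact simulation of diffusions and improved algorithms for log-concave sampling. arXiv:2608.05022.
16. F. Chen, S. Chewi, J. Lu and M. S. Zhang. Accelerated high-accuracy sampling from a warm start via the proximal bouncy particle sampler. arXiv:2609.06905.
17. F. Chen, S. Chewi, J. Lu and M. S. Zhang. High-accuracy simulation of Picard HMC, part I: Gaussian cloud correction. arXiv:2609.38710.
18. OpenAI. Subpolynomial query complexity for well-conditioned log-concave sampling. Preprint, 2026.
19. N. Bou-Rabee. Provable non-acceleration of standard Strang splittings of kinetic Langevin dynamics. arXiv:2608.25279.
20. A. M. Horowitz. A generalized guided Monte Carlo algorithm. *Phys. Lett. B* 268 (1991).
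21. D. Bakry, I. Gentil and M. Ledoux. *Analysis and Geometry of Markov Diffusion Operators.* Springer, 2014.
22. Y. Nesterov. *Lectures on Convex Optimization.* Springer, 2018.
23. S. Chewi, J. de Dios Pont, J. Li, C. Lu and S. Narayanan. Query lower bounds for log-concave sampling. *FOCS* 2023.
24. J. A. Tropp. User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.* 12 (2012).
25. G. Pisier. Probabilistic methods in the geometry of Banach spaces. *Lecture Notes in Math.* 1206 (1986).
26. R. J. McCann. A convexity principle for interacting gases. *Adv. Math.* 128 (1997).
27. E. Nelson. The free Markoff field. *J. Funct. Anal.* 12 (1973).
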